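\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\elli}{\mathcal{A}_{|D|}}
\newcommand{\dlog}{d\log}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\begin{document}
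\title{Circle actions in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed manifold with a fixed-point-free circle action carries an invariant self-crossing stable generalized complex structure if and only if it carries an invariant almost complex structure. This holds in every dimension, with no condition on the orbit space or on cohomology. The structures are obtained by pulling back a constant logarithmic two-form along asymptotically holomorphic functions adapted to a contact form on the orbit space. As an application, we show that closed stable generalized complex manifolds of dimension $2n$ realise every finite homotopy type up to degree $n-2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Symmetry in geometry}
A group action can reduce the construction of a geometric structure to a problem on the orbit space. This works best when the group is large. For a torus of half the dimension the orbit space is a manifold with corners, and what remains to be done is close to combinatorics. The cost is that few manifolds admit such an action.

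Circle actions lie at the other extreme. Any odd-dimensional manifold is the orbit space of one, so the symmetry leaves almost all of the topology undetermined. Classical structures remain obstructed in this setting. For instance, if $Y$ is a hyperbolic rational homology three-sphere, then $S^1\times Y$ has an invariant almost complex structure but is neither symplectic nor complex.

This paper shows that generalized complex structures behave differently. One circle acting without fixed points is enough to remove every obstruction beyond the homotopical one.

\subsection{Generalized complex structures}
Generalized complex structures \cite{H03,Gua11} include complex and symplectic structures, and may pass from one kind of behaviour to the other on a connected manifold. A manifold carrying one is almost complex, and the basic existence problem asks how far the converse holds.

Most constructions produce \emph{stable} structures, which are symplectic away from a divisor of real codimension two. Smooth divisors were studied in \cite{CG18}, and divisors with self-crossings in \cite{CKW20}. In dimension four there are many examples, obtained by surgery and blow-up \cite{CG07,CG09,Tor12,GH16}. Cavalcanti, Klaasse and Witte \cite{CKW} organised a large number of them by means of boundary Lefschetz fibrations, and in particular constructed stable structures from actions of $T^2$ on four-manifolds. In the other direction, Cavalcanti and Wensink \cite{CW26} recently found almost complex four-manifolds that have no stable structure.

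Much less is known in higher dimensions. The examples in the literature come from complex, Poisson or symplectic manifolds, from Lie theory, and from products and torus bundles built out of these; see \cite{CG04,CG18,CKW20}. We know of no result there that starts from homotopical data alone.

\subsection{Results}
We now state the main results.

\subsubsection*{Existence}
The existence problem has the best possible answer for circle actions without fixed points. Finite isotropy groups are allowed.

\begin{namedtheorem}[Theorem~\ref{th:main}]
Let the circle act without fixed points on a closed manifold $M$. The following are equivalent:
\begin{enumerate}
\item $M$ has an invariant almost complex structure;
\item $M$ has an invariant generalized complex structure;
\item $M$ has an invariant self-crossing stable generalized complex structure with $H=0$.
\end{enumerate}
\end{namedtheorem}

By \cite{CW26} the implication from (1) to (3) fails for the trivial action, so some hypothesis on the action is needed. We do not settle the existence problem for manifolds without symmetry. Remark~\ref{rem:limits} explains where our method stops.

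\subsubsection*{Construction}
The orbit space is an odd-dimensional orbifold, and the theorem of Borman, Eliashberg and Murphy \cite{BEM15} provides it with a contact form $\alpha$. The two-form $d\alpha$ on $M$ is degenerate in exactly two directions, those of the orbits and of the Reeb flow. We construct $2n$ complex functions on $M^{2n}$ whose phases turn along these two directions and whose zero sets cross normally. Adding to $d\alpha$ a suitable constant combination of the forms $\dlog h_a\wedge\dlog h_b$ removes the degeneracy. The main new step is the choice of this combination (Proposition~\ref{prop:linear}), which has to work on all strata of the divisor at once.

The functions come from Donaldson's method \cite{Don96,Au97}, in the contact form due to Ibort, Mart\'inez-Torres and Presas \cite{IMP00}. We follow Mohsen's treatment \cite{Moh13}. Symplectic orbifolds were treated by Gironella, Mu\~noz and Zhou \cite{GMZ}. That the phase of such a function increases along the Reeb flow is the observation behind the open books of Giroux and Mohsen \cite{Gir02}, which Bourgeois \cite{Bou02} used to construct contact structures on products with $T^2$. The two families of functions are modelled on the coordinates of a Calabi--Eckmann manifold \cite{CE53}.

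\subsubsection*{Examples}
The theorem applies to every compact homogeneous almost complex manifold with vanishing Euler characteristic (Corollary~\ref{cor:groups}). It also applies to every even-dimensional principal bundle, with non-trivial compact connected group, over a closed stably almost complex manifold (Corollary~\ref{cor:bundles}). Because the Euler class of the action is arbitrary, the circle can be made invisible in low degrees. This gives the following.

\begin{namedtheorem}[Theorem~\ref{th:examples}]
Let $n\geq3$, let $K$ be a connected finite complex and let $\nu$ be a complex vector bundle over $K$. There is a closed stable generalized complex manifold $M^{2n}$ with an $(n-1)$-connected map $f\colon M\to K$ such that $TM$ is stably isomorphic to $f^*\nu$.
\end{namedtheorem}

Thus a stable structure places no restriction on the homotopy type of a closed $2n$-manifold in degrees up to $n-2$. For $n\geq 4$ this has no symplectic analogue, since $H^2(K;\rr)$ may vanish.

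\subsection*{Organisation of the paper}
Section~\ref{sec:divisors} recalls stable structures and reduces their construction to a nondegeneracy condition on the elliptic tangent bundle. Section~\ref{sec:contact} produces a contact form on the orbit space, and Section~\ref{sec:functions} produces the functions that define the divisor. In Section~\ref{sec:construction} we solve the resulting problem in linear algebra and prove Theorem~\ref{th:main}. Section~\ref{sec:examples} contains the applications, including Theorem~\ref{th:examples}.

\section{Divisors, Lie algebroids and stable structures}\label{sec:divisors}
This section collects what we need from \cite{CKW20,CKW}. All our divisors are cut out by global functions, which allows a very concrete description.

\subsection{Divisors}
For $h=(h_1,\dots,h_N)$ and $I\subset\{1,\dots,N\}$ we write $h_I=(h_a)_{a\in I}$.

\begin{definition}
A \textbf{normal crossing system} on a manifold $M$ is a smooth map $h\colon M\to\cc^N$ such that at each point $p$ the map $dh_I\colon T_pM\to\cc^I$ is surjective, where $I=\{a: h_a(p)=0\}$.
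\end{definition}

The product $h_1\cdots h_N$ then defines a self-crossing complex log divisor, with zero set $D$. Near $p$ the functions $h_a=r_ae^{i\theta_a}$, for $a\in I$, can be completed by real functions $y_j$ to a coordinate system. The \textbf{elliptic tangent bundle} $\elli$ is the Lie algebroid with local frame $r_a\partial_{r_a},\partial_{\theta_a},\partial_{y_j}$. Each $\dlog h_a$ is a smooth complex one-form on $\elli$.

\begin{lemma}\label{lem:fibre}
The anchor and the forms $\dlog h_a$ identify the fibre of $\elli$ at $p$ with
\[
\{(v,u)\in T_pM\oplus\cc^N : dh_a(v)=h_a(p)\,u_a\ \text{ for all } a\}.
\]
\end{lemma}
\begin{proof}
The equations hold because $dh_a=h_a\,\dlog h_a$. They are independent, so their solution space has dimension $\dim M$. For $a\in I$ the frame elements $r_a\partial_{r_a}$ and $\partial_{\theta_a}$ map to $(0,e_a)$ and $(0,ie_a)$, and the $\partial_{y_j}$ have independent images in $T_pM$. Hence the map is injective.
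\end{proof}

\subsection{Stable generalized complex structures}
A generalized complex structure on $M^{2n}$ is determined by its canonical bundle, a line subbundle of $\wedge^\bullet T^*_\cc M$. A local generator $\rho$ is a pure form whose Mukai pairing $(\rho,\bar\rho)$ is nowhere zero, and whose annihilator in $(TM\oplus T^*M)\otimes\cc$ is involutive for the $H$-twisted Courant bracket \cite{Gua11}.

\begin{definition}[\cite{CKW20}]
A generalized complex structure is \textbf{self-crossing stable} if the degree zero part of its canonical bundle defines a self-crossing complex log divisor.
\end{definition}

We will say ``stable'' for short. The next lemma is a special case of the correspondence in \cite{CKW20} between stable structures and elliptic symplectic forms.

\begin{lemma}\label{lem:criterion}
Let $h$ be a normal crossing system on $M^{2n}$, let $\omega_0$ be a closed real two-form, and let $\sigma_{ab}\in\cc$. Put
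\[
\varsigma=i\omega_0+\sum_{a<b}\sigma_{ab}\,\dlog h_a\wedge\dlog h_b .
\]
If $\im\varsigma$ is nondegenerate on $\elli$, then $\rho=h_1\cdots h_N\,e^{\varsigma}$ defines a stable generalized complex structure with $H=0$.
\end{lemma}
\begin{proof}
Each term of $e^\varsigma$ contains each $\dlog h_a$ at most once, so $\rho$ is smooth. Away from $D$, the pairing $(\rho,\bar\rho)$ is a non-zero constant times $\abs{h_1\cdots h_N}^2(\im\varsigma)^n$. Locally $\wedge^{2n}\elli^*$ is generated by a volume form divided by $\prod_{a\in I}\abs{h_a}^2$. Therefore $(\rho,\bar\rho)$ is nowhere zero, and so is $\rho$.

On the dense set $M\setminus D$ the form $\rho$ is pure, and its annihilator is the graph of a closed two-form, hence involutive. Purity and involutivity are closed conditions, so both hold on $M$. Finally, the degree zero part of $\rho$ is $h_1\cdots h_N$.
\end{proof}

\section{Contact forms on orbit spaces}\label{sec:contact}
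In this section we turn an invariant almost complex structure into a contact form on the orbit space. Until the end of Section~\ref{sec:construction}, $M^{2n}$ is a closed connected manifold with $n\geq2$, on which $S^1=\rr/2\pi\zz$ acts effectively and without fixed points. We denote the generating vector field by $X$. A form is \textbf{basic} if it is invariant and annihilated by $\iota_X$.

\begin{definition}
An \textbf{almost contact structure on the orbit space} is a pair $(\alpha,\varpi)$ of basic forms, of degrees one and two, with $\alpha\wedge\varpi^{n-1}$ nowhere zero. If $\varpi=d\alpha$ we call $\alpha$ a \textbf{basic contact form}.
\end{definition}

For manifolds we have the following theorem, due to Eliashberg in dimension three.

\begin{theorem}[\cite{Eli89,BEM15}]\label{th:BEM}
Let $(\alpha,\varpi)$ be forms on a manifold of dimension $2j+1$, with $\alpha\wedge\varpi^j$ nowhere zero and $\varpi=d\alpha$ outside a compact set. Then there is a compactly supported homotopy, through pairs with $\alpha\wedge\varpi^j\neq0$, to a pair of the form $(\alpha',d\alpha')$.
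\end{theorem}

For $j=0$ there is nothing to prove. For $j\geq 1$ the theorem is usually stated for a hyperplane field with a conformal symplectic structure, which determines the pair up to a contractible choice.

\begin{proposition}\label{prop:contact}
If $M$ has an invariant almost complex structure $J$, then it has a basic contact form.
\end{proposition}
\begin{proof}
Choose an invariant Hermitian metric. Let $\alpha$ be dual to $JX$, and let $\varpi$ be the fundamental form of the orthogonal complement of $\langle X,JX\rangle$. This is an almost contact structure on the orbit space.

List the isotropy groups $\Gamma_1,\dots,\Gamma_l$ in order of decreasing cardinality, so that $\Gamma_l$ is trivial. Let $M_j$ be the union of the fixed sets of $\Gamma_1,\dots,\Gamma_j$, with $M_0$ empty. Assume that $\varpi=d\alpha$ near $M_{j-1}$. We will arrange the same near $M_j$, which proves the proposition because $M_l=M$.

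Let $\Gamma=\Gamma_j$ and let $F$ be its fixed set. Along $F$ there is an invariant splitting
\[
TM/\langle X\rangle=TF/\langle X\rangle\oplus N,
\]
where $N$ contains no trivial representation of $\Gamma$. By invariance, every basic one-form vanishes on $N$, and the two summands are orthogonal for every basic two-form. Hence $\varpi$ is nondegenerate on $N$, and $(\alpha,\varpi)$ restricts to an almost contact structure on the orbit space of $F$.

All points of $F\setminus M_{j-1}$ have isotropy group $\Gamma$. The quotient of this set is therefore a manifold, on which $\varpi=d\alpha$ outside a compact set. Apply Theorem~\ref{th:BEM} to it. Extend the homotopy to $TM|_F$ by keeping $\varpi|_N$ fixed, and then to $M$ by equivariant homotopy extension, without changing anything near $M_{j-1}$. We may thus assume that $\varpi-d\alpha$ pulls back to zero on $F$.

Along $F$ the form $\varpi-d\alpha$ is now a two-form $b$ on $N$, which vanishes near $M_{j-1}$. Extend $b$ to a basic form on a thin invariant tubular neighbourhood of $F$, and let $\mathcal E$ be the Euler vector field of this neighbourhood. The basic one-form $\frac12\iota_{\mathcal E}b$ vanishes along $F$, and its differential there equals $b$. Cut it off close to $F$ and add it to $\alpha$. Then $d\alpha=\varpi$ at all points of $F$, and $\alpha\wedge\varpi^{n-1}$ is still nowhere zero. Finally, replace $\varpi$ by $(1-\chi)\varpi+\chi\,d\alpha$, where $\chi$ is an invariant cut-off function that equals one near $F$ and is supported close to $F$.
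\end{proof}

\section{Asymptotically holomorphic functions}\label{sec:functions}
The goal of this section is Proposition~\ref{prop:functions}, which supplies the divisor. For free actions it follows from the results of \cite{IMP00,Moh13}. We go through the argument in order to include finite isotropy. The only additional ingredient is Lemma~\ref{lem:peak}.

\subsection{The setting}
Fix a basic contact form $\alpha$, an invariant one-form $\tau$ with $\tau(X)=1$, and a common multiple $m$ of the orders of the isotropy groups. Put $\xi=\ker\alpha\cap\ker\tau$. Let $R$ be the vector field with $\alpha(R)=1$, $\tau(R)=0$ and $\iota_Rd\alpha=0$. Thus
\[
TM=\xi\oplus\langle R,X\rangle .
\]

On $\hat M=M\times(-1,1)$, with second coordinate $r$, put $\hat\alpha=e^r\alpha$. We identify $M$ with $\{r=0\}$. The form $d\hat\alpha$ is symplectic on $T\hat M/\langle X\rangle$. Choose an invariant compatible complex structure $J$ on this bundle that preserves $\xi$ and sends $\partial_r$ to $R$. Let $g$ be the associated metric and put $g_k=kg$. Write $d_k$ for the $g_k$-distance between orbits.

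Choose finitely many slices $U$ for the action on $M$, such that slightly smaller concentric slices still meet every orbit. Each $U$ is a ball with a linear action of a finite group $\Gamma$, and $\hat U=U\times(-1,1)$ is an almost K\"ahler manifold on which $\Gamma$ acts. All norms are computed in these charts, using $g_k$. Constants never depend on $k$ or on the point under consideration.

\begin{definition}
A function $h\colon\hat M\to\cc$ has \textbf{weight} $w\in\{0,1\}$ if $Xh=imw\,h$. For such a function we put
\begin{equation}\label{eq:nabla}
\nabla h=dh-i(k\hat\alpha+mw\,\tau)\,h ,
\end{equation}
and we let $\db h$ be the $J$-antilinear part of $\nabla h$. A sequence of such functions, indexed by $k$, is \textbf{asymptotically holomorphic} with constant $C$ if $\abs{\nabla^jh}\leq C$ for $j\leq2$ and $\abs{\nabla^j\db h}\leq Ck^{-1/2}$ for $j\leq1$.
\end{definition}

Note that $\nabla h(X)=0$. Since the order of $\Gamma$ divides $m$, a function of either weight restricts to a $\Gamma$-invariant function on $\hat U$. Conversely, a $\Gamma$-invariant function supported in $\hat U$, away from its boundary, extends to $\hat M$ with either weight. On $\hat U$ the operator $\nabla$ is a unitary connection of curvature $-i(k\,d\hat\alpha+mw\,d\tau)$. This is the setting of \cite{Don96,Au97}, namely the $k$-th power of a prequantum line bundle twisted by a fixed line bundle.

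For a linear map $T$ between Euclidean spaces, let $\mu(T)$ be the minimum of $\abs{\lambda\circ T}$ over the unit covectors $\lambda$ of the target. The function $\mu$ is $1$-Lipschitz, and it is positive precisely on surjective maps.

\begin{definition}
A tuple $h_I$ of functions with weights is \textbf{$\eta$-transverse along $\xi$} at $p\in M$ if $\abs{h_I(p)}\geq\eta$ or $\mu(\nabla h_I|_{\xi_p})\geq\eta$.
\end{definition}

\subsection{Local perturbations}
We first construct the functions with which we will perturb.

\begin{lemma}\label{lem:peak}
There are constants $\rho,c,C>0$ with the following property. For all large $k$, every $x\in M$ and either weight, there is a function $\varphi_x$ of that weight such that
\begin{itemize}
\item $\abs{\varphi_x}\geq c$ wherever $d_k(x,\cdot)\leq4\rho$;
\item $\abs{\nabla^j\varphi_x}\leq Ce^{-c\,d_k(x,\cdot)^2}$ for $j\leq2$;
\item $\abs{\nabla^j\db\varphi_x}\leq Ck^{-1/2}e^{-c\,d_k(x,\cdot)^2}$ for $j\leq1$.
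\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $x$ lies in one of the smaller slices. Let $\psi_x$ be Donaldson's peak section on $\hat U$ centred at $x$ \cite{Don96,Au97}. It is supported in a ball of $g_k$-radius $k^{1/6}$ and satisfies the last two estimates for the distance in $\hat U$. In rescaled coordinates centred at $x$, its modulus converges to $e^{-\abs z^2/4}$. Put $\varphi_x=\sum_{\gamma\in\Gamma}\gamma^*\psi_x$ and extend this function to $\hat M$. It satisfies the last two estimates. As its derivative is bounded, it remains to bound $\abs{\varphi_x(x)}$ from below.

Suppose that $\varphi_{x_k}(x_k)\to0$ along some sequence with $k\to\infty$. Passing to a subsequence, we may assume that the slice is fixed, and that for each $\gamma\in\Gamma$ the $g_k$-distance in $\hat U$ from $x_k$ to $\gamma x_k$ either stays bounded or tends to infinity. The elements of the first kind form a subgroup $\Gamma'$. The contribution of the other elements tends to zero.

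The barycentre $y_k$ of $\Gamma'x_k$ is fixed by $\Gamma'$ and lies at bounded distance from $x_k$. Rescale about $y_k$, and trivialise the bundle by parallel transport along rays from $y_k$. This trivialisation is $\Gamma'$-invariant. Along a further subsequence we obtain in the limit $\cc^n$ with its standard prequantum connection, a unitary action of $\Gamma'$, and a point $x_\infty=\lim x_k$. The limit of $\psi_{x_k}$ is a holomorphic section of modulus $e^{-\abs{z-x_\infty}^2/4}$. Up to a phase it therefore equals
\[
\exp\big(-\tfrac14\abs z^2-\tfrac14\abs{x_\infty}^2+\tfrac12\langle z,x_\infty\rangle\big).
\]
Consequently
\[
\lim\abs{\varphi_{x_k}(x_k)}=e^{-\abs{x_\infty}^2/2}\,\Big|\sum_{j\geq0}\frac1{2^jj!}\sum_{\gamma\in\Gamma'}\langle\gamma x_\infty,x_\infty\rangle^j\Big| .
\]
The inner sum is $\abs{\Gamma'}$ times the squared norm of the $\Gamma'$-invariant part of $x_\infty^{\otimes j}$. All terms are therefore non-negative, and the term with $j=0$ is positive. This is a contradiction.
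\end{proof}

We will use the following quantitative form of Sard's theorem. It goes back to Yomdin \cite{YC04} and Donaldson \cite{Don99}, and is the basis of \cite{Moh13}.

\begin{theorem}\label{th:sard}
Given $l$ and $l'$, there is an integer $N$ such that the following holds. For every polynomial map $P\colon\rr^l\to\rr^{l'}$ of degree at most $d$, where $d\geq2$, and every $\delta>0$, there is $t\in\rr^{l'}$ with $\abs t\leq\delta$ such that
\[
\max\big(\abs{P-t},\,\mu(dP)\big)\geq\delta\,d^{-N}
\]
at every point of the unit ball.
\end{theorem}

\begin{lemma}\label{lem:local}
Given $C$ and a finite set $I$, there are $q$ and $\delta_0>0$ with the following property. Let $\delta\in(0,\delta_0)$, let $k$ be large in terms of $\delta$, and let $h_a$, for $a\in I$, be asymptotically holomorphic with constant $C$. Then for every $x\in M$ there are $t_a\in\cc$ with $\abs{t_a}\leq\delta$ such that $(h_a-t_a\varphi_{x,a})_{a\in I}$ is $\eta(\delta)$-transverse along $\xi$ wherever $d_k(x,\cdot)\leq\rho$. Here
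\[
\eta(\delta)=\delta\,(\log\delta^{-1})^{-q},
\]
and $\varphi_{x,a}$ is the function of Lemma~\ref{lem:peak} with the same weight as $h_a$.
\end{lemma}
\begin{proof}
Choose affine coordinates on $\hat U$, centred at $x$, in which $J$ and $g_k$ are standard at the origin. On a bounded set they are then standard up to $O(k^{-1/2})$. The slice $U$ becomes a real hyperplane $E\subset\cc^n$, and $\xi$ is within $O(k^{-1/2})$ of $E\cap iE$.

On the ball of radius $\frac72\rho$, the map $f=(h_a/\varphi_{x,a})_{a\in I}$ is bounded in $C^2$, and $\db f$ is $O(k^{-1/2})$ in $C^1$. On the ball of radius $3\rho$ it is therefore within $O(k^{-1/2})$ in $C^1$ of a holomorphic map \cite{Don96}. On the ball of radius $2\rho$, that map is within $\delta^2$ in $C^1$ of a Taylor polynomial $P$ of degree $O(\log\delta^{-1})$. Apply Theorem~\ref{th:sard} to $P|_E$ on this ball, obtaining $t$.

Since $dP$ is complex linear, $\mu(dP|_E)=\mu(dP|_{E\cap iE})$; see \cite{Moh13}. Indeed, multiplying a unit covector $\lambda$ by a phase does not change the norm of $\lambda\circ dP$ on $E\cap iE$, and for a suitable phase $\lambda\circ dP$ vanishes on the orthogonal complement of $E\cap iE$ in $E$.

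For small $\delta$ and large $k$ the errors $\delta^2$ and $O(k^{-1/2})$ are negligible, so $f-t$ is transverse along $\xi$ with a bound of the stated form. Multiplying its components by the $\varphi_{x,a}$ changes this bound by a bounded factor, which is absorbed by increasing $q$.
\end{proof}

\subsection{Globalisation}
Put $w_a=0$ for $1\leq a\leq n$, and $w_a=1$ for $n<a\leq2n$.

\begin{proposition}\label{prop:functions}
There are $C,\eta>0$ and, for all large $k$, functions $h_1,\dots,h_{2n}$ of weights $w_a$, asymptotically holomorphic with constant $C$, such that $h_I$ is $\eta$-transverse along $\xi$ at every point of $M$ for every non-empty $I\subset\{1,\dots,2n\}$.
\end{proposition}
\begin{proof}
Fix $I$. It suffices to show that any asymptotically holomorphic tuple $h_I$ can be made uniformly transverse by adding an asymptotically holomorphic tuple with arbitrarily small constant. Indeed, we can then start from $h=0$ and treat the finitely many sets $I$ in turn, taking each perturbation small enough to preserve what has been achieved.

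We use Donaldson's procedure. Choose a maximal $\rho$-separated set of orbits in $M$ for the distance $d_k$. A ball of radius $L\geq1$ contains $O(L^{2n-1})$ of them, as one sees in the slices. We can therefore colour these orbits with $N_L=O(L^{2n-1})$ colours, in such a way that orbits of the same colour are at distance at least $L$.

Let $\delta_1$ be small, and put $\delta_{j+1}=\eta(\delta_j)/C_1$ for a large constant $C_1$. At step $j$, apply Lemma~\ref{lem:local} with $\delta=\delta_j$ at a point $x$ of each orbit of colour $j$, and add all the resulting perturbations at once. By Gaussian decay their sum is asymptotically holomorphic with constant $O(\delta_j)$, independently of $L$. Hence the total perturbation has constant $O(\delta_1)$. For $C_1$ large, all the steps after step $j$ together change $h_I$ and $\nabla h_I$ by at most $\eta(\delta_j)/4$.

On the ball of radius $\rho$ about $x$, the other orbits of colour $j$ contribute $O(\delta_je^{-c'L^2})$, for some $c'>0$. The recursion gives $\log\delta_j^{-1}=O(j\log(j+1))$, so $(\log\delta_{N_L}^{-1})^q$ grows only polynomially in $L$. For $L$ large this contribution is thus at most $\eta(\delta_j)/4$, for all $j\leq N_L$.

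The balls of radius $\rho$ cover $M$. So for large $k$ the final tuple is $\frac12\eta(\delta_{N_L})$-transverse everywhere, and this number does not depend on $k$.
\end{proof}

\section{Construction of stable generalized complex structures}\label{sec:construction}
As $k$ grows, the elliptic tangent spaces of the functions just constructed approach a compact family of linear models. We first find a single constant two-form that is nondegenerate on all of these, and then deduce the main theorem.

\subsection{The linear model}
Let $\one=(1,\dots,1)$ and $\ww=(w_1,\dots,w_{2n})$ in $\cc^{2n}$. We write an element of the real vector space
\[
V=\cc^{n-1}\oplus\cc\oplus\cc^{2n}
\]
as $v=(z,s,u)$ with $s=x+iy$, and we put
\[
u^\circ=u-i(x\one+y\ww).
\]
Give $V$ the complex structure $j$ for which $z$, $s$ and $u^\circ$ are complex linear. Let $\omega_0$ be the standard symplectic form in the variable $z$, so that $\omega_0(v,jv)=\abs z^2$. A complex bilinear two-form on $\cc^{2n}$ is regarded as a form on $V$ through the variable $u$, which is \emph{not} complex linear for $j$.

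\begin{definition}
For $C,\eta>0$, let $\mathcal K$ be the compact set of pairs $(h,A)$, with $h\in\cc^{2n}$ and $A\colon\cc^{n-1}\to\cc^{2n}$ complex linear, such that $\abs h,\abs A\leq C$ and
\[
\max\big(\abs{h_I},\mu(A_I)\big)\geq\eta\qquad\text{for all non-empty }I .
\]
The \textbf{model space} of $(h,A)\in\mathcal K$ is
\[
\mathcal A(h,A)=\{v\in V: A_az=h_au^\circ_a\ \text{ for all }a\}.
\]
\end{definition}

If $I=\{a:h_a=0\}$, then $A_I$ is surjective. So $\abs I\leq n-1$, and the equations defining $\mathcal A(h,A)$ are independent. The model spaces therefore form a vector bundle over $\mathcal K$, and each of them is preserved by $j$.

\begin{proposition}\label{prop:linear}
There is a complex bilinear two-form $\sigma$ on $\cc^{2n}$ such that $\omega_0+\im\sigma$ is nondegenerate on $\mathcal A(h,A)$ for every $(h,A)\in\mathcal K$.
\end{proposition}
\begin{proof}
Define linear functions $\zeta,\zeta'$ on $\cc^{2n}$ by
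\[
\zeta(u)=u_1+i(u_{n+1}-u_1),\qquad\zeta'(u)=u_1-i(u_{n+1}-u_1).
\]
On $V$ they satisfy
\begin{equation}\label{eq:zeta}
\zeta(u)=\zeta(u^\circ)+is,\qquad\zeta'(u)=\zeta'(u^\circ)+i\bar s .
\end{equation}
Let $\Pi\subset\cc^{2n}$ be the complex span of $\one$ and $\ww$. We will take
\[
\sigma=\sigma_0+\varepsilon\,\zeta\wedge\beta+\delta\,\zeta\wedge\zeta',
\]
where the two-form $\sigma_0$ and the one-form $\beta$ are pulled back from $\cc^{2n}/\Pi$, and $\varepsilon,\delta>0$. The forms $\sigma_0$ and $\beta$ take the same values on $u$ as on $u^\circ$. By \eqref{eq:zeta}, the form $\sigma_\varepsilon=\sigma_0+\varepsilon\,\zeta\wedge\beta$ is therefore complex bilinear for $j$. Call $I$ \emph{admissible} if $\abs I\leq n-1$, and regard $\cc^I$ as a coordinate subspace of $\cc^{2n}$.

\smallskip
\emph{Step 1. Choice of $\sigma_0$ and $\beta$.} A non-zero vector of $\Pi$ has at least $n$ non-zero entries. So for admissible $I$ the space $\cc^I$ injects into $\cc^{2n}/\Pi$, and the restrictions of $\sigma_0$ and $\beta$ to $\cc^I$ can be prescribed freely. A generic two-form on $\cc^I$ has a kernel of dimension at most one, and a generic one-form is injective on that kernel. As there are finitely many $I$, we can choose $\sigma_0$ and $\beta$ so that
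\begin{equation}\label{eq:generic}
\ker(\sigma_0|_{\cc^I})\cap\ker\beta=0\qquad\text{for all admissible }I .
\end{equation}

\smallskip
\emph{Step 2. Choice of $\varepsilon$.} For admissible $I$, put $V_I=\{v\in V:z=0,\ u^\circ\in\cc^I\}$. We claim that if $\varepsilon$ is small, then
\begin{equation}\label{eq:claim}
v\in\ker(\sigma_\varepsilon|_{V_I})\ \text{ and }\ \abs s\leq\abs{\zeta(u^\circ)}\quad\Longrightarrow\quad v=0 .
\end{equation}
Pairing such a $v$ with the vector that has $u^\circ=0$ and $s=1$ gives $\beta(u^\circ)=0$. The remaining equations then read
\[
\sigma_0(u^\circ,\cdot)=-\varepsilon\,\zeta(u)\,\beta\qquad\text{on }\cc^I .
\]
Moreover $\abs{\zeta(u)}\leq2\abs{\zeta(u^\circ)}$ by \eqref{eq:zeta}. Together with \eqref{eq:generic} this gives $\abs{u^\circ}\leq C'\varepsilon\abs{u^\circ}$, with $C'$ independent of $\varepsilon$. For small $\varepsilon$ we conclude that $u^\circ=0$, and then $s=0$. Fix such an $\varepsilon$.

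\smallskip
\emph{Step 3. Choice of $\delta$.} We have $\sigma_\varepsilon(v,jv)=0$, while \eqref{eq:zeta} gives $(\zeta\wedge\zeta')(v,jv)=2\bar s\,\zeta(u)$. Hence
\[
(\omega_0+\im\sigma)(v,jv)=\abs z^2+2\delta\Big(\abs s^2+\im\big(\bar s\,\zeta(u^\circ)\big)\Big).
\]
If $v$ lies in the kernel of $\omega_0+\im\sigma$ on a model space, this expression vanishes, and therefore
\begin{equation}\label{eq:estimate}
\abs s\leq\abs{\zeta(u^\circ)},\qquad\abs z^2\leq2\delta\abs{\zeta(u^\circ)}^2 .
\end{equation}

Suppose that for a sequence $\delta\to0$ there are model spaces containing unit vectors of this kind. After passing to a subsequence we obtain a limit $(h,A)\in\mathcal K$ and a unit vector $v\in\mathcal A(h,A)$. Since the model spaces form a vector bundle, $v$ lies in the kernel of $\omega_0+\im\sigma_\varepsilon$ on $\mathcal A(h,A)$. By \eqref{eq:estimate} it has $z=0$ and $\abs s\leq\abs{\zeta(u^\circ)}$.

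The vectors of $\mathcal A(h,A)$ with $z=0$ are exactly those of $V_I$, for the admissible set $I=\{a:h_a=0\}$. So $v\in V_I$, and $\im\sigma_\varepsilon(v,\cdot)$ vanishes on $V_I$. This subspace is complex, so $\sigma_\varepsilon(v,\cdot)$ vanishes on it too. This contradicts \eqref{eq:claim}. Hence every sufficiently small $\delta$ has the required property.
\end{proof}

\subsection{The existence theorem}
We can now put the three ingredients together.

\begin{theorem}\label{th:main}
Let the circle act without fixed points on a closed manifold $M$. The following are equivalent:
\begin{enumerate}
\item $M$ has an invariant almost complex structure;
\item $M$ has an invariant generalized complex structure;
\item $M$ has an invariant self-crossing stable generalized complex structure with $H=0$.
\end{enumerate}
If $\dim M=2n$, the divisor in (3) can be chosen with at most $n-1$ branches through any point.
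\end{theorem}
\begin{proof}
Clearly (3) implies (2). An invariant generalized complex structure preserves some invariant maximal positive subbundle of $TM\oplus T^*M$. This subbundle projects isomorphically to $TM$, so (2) implies (1).

Assume (1). We may suppose that $M$ is connected and that the action is effective. If $n=1$, an invariant area form proves (3), so let $n\geq2$. Take a basic contact form $\alpha$ from Proposition~\ref{prop:contact}. Take the functions of Proposition~\ref{prop:functions}, with their constants $C$ and $\eta$, and restrict them to $M$. Where $h_I$ vanishes we have $dh_I=\nabla h_I$, and this map is surjective on $\xi$. So $h$ is a normal crossing system, and at most $n-1$ of its components vanish at any point.

Let $\mathcal K$ be defined by the constants $2nC$ and $\eta/2$, and let $\sigma$ be given by Proposition~\ref{prop:linear}. Neither depends on $k$. Let $\sigma_{ab}$ be the coefficients of $\sigma$, and put
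\[
\varsigma=ik\,d\alpha+\sum_{a<b}\sigma_{ab}\,\dlog h_a\wedge\dlog h_b .
\]
We will show that $\im\varsigma$ is nondegenerate on $\elli$ when $k$ is large.

Fix $p\in M$. Choose a $g_k$-unitary identification of $\xi_p$ with $\cc^{n-1}$, and write tangent vectors at $p$ as
\[
z+x\,\frac Rk+y\,\frac Xm,\qquad z\in\xi_p,\quad x,y\in\rr .
\]
In these coordinates $k\,d\alpha=\omega_0$, $k\alpha=x$ and $m\tau=y$. The vector $R/k$ has $g_k$-length $k^{-1/2}$, and $\nabla h_a(X)=0$. Let $A_a$ be the complex linear part of $\nabla h_a|_{\xi_p}$. By \eqref{eq:nabla},
\begin{equation}\label{eq:dh}
dh_a=A_az+i\,h_a(p)\,(x+w_ay)+O(k^{-1/2}),
\end{equation}
where the error is a linear form in $(z,x,y)$, bounded uniformly in $p$. For large $k$ we have $(h(p),A)\in\mathcal K$.

Lemma~\ref{lem:fibre} identifies the fibre of $\elli$ at $p$ with the subspace of $V$ given by the equations $dh_a=h_a(p)u_a$. Under this identification, $\im\varsigma$ is the restriction of the constant form $\omega_0+\im\sigma$. By \eqref{eq:dh}, these equations differ by $O(k^{-1/2})$ from those of $\mathcal A(h(p),A)$. The latter are independent, uniformly over the compact set $\mathcal K$. So the two subspaces are at distance $O(k^{-1/2})$ in the Grassmannian of $V$.

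The model spaces form a compact subset of the Grassmannian, on which $\omega_0+\im\sigma$ is nondegenerate. As nondegeneracy is an open condition, $\im\varsigma$ is nondegenerate at every point of $M$ once $k$ is large.

Lemma~\ref{lem:criterion} now gives a stable structure with $H=0$. The action multiplies each $h_a$ by a constant, so it preserves $\varsigma$ and the canonical bundle.
\end{proof}

\begin{remark}[The model behind the construction]
The map $h$ takes values in $(\cc^n\setminus0)\times(\cc^n\setminus0)$. The vector $\one+i\ww$ generates an action of $\cc$ on this space, whose quotient is a Calabi--Eckmann manifold. The logarithmic form with coefficients $\sigma_\varepsilon$ descends to that quotient. The term $\delta\,\zeta\wedge\zeta'$ does not descend. Its role is to make the plane spanned by $R$ and $X$ symplectic.
\end{remark}

\begin{remark}[Limits of the method]\label{rem:limits}
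The action is used twice. It provides phases that turn at a constant rate along $X$. It also reduces transversality along $\xi$ to a problem with only one extra real parameter, the Reeb direction. With two parameters, the zero set of a single function generically becomes tangent to $\xi$ at isolated points, and the linear model no longer applies. At a fixed point of the action every function of non-zero weight must vanish, and the method fails for that reason as well.
\end{remark}

\section{Examples}\label{sec:examples}
In this section we apply Theorem~\ref{th:main}, first to manifolds that come with a group action and then to realise prescribed homotopy types.

\subsection{Group actions}
Larger compact groups often contain a suitable circle.

\begin{corollary}\label{cor:groups}
Let a compact connected Lie group $G$ act on a closed almost complex manifold $M$, preserving the almost complex structure. If no isotropy group has maximal rank, then $M$ has a stable generalized complex structure. In particular, this holds for every quotient $G/G'$ that has an invariant almost complex structure and vanishing Euler characteristic.
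\end{corollary}
\begin{proof}
A maximal torus acts with finitely many isotropy groups, all of positive codimension. A circle subgroup contained in none of them has no fixed points. For the last statement, recall that $\chi(G/G')=0$ if and only if $G'$ has smaller rank than $G$.
\end{proof}

\begin{corollary}\label{cor:bundles}
Let $G$ be a non-trivial compact connected Lie group, and let $P\to B$ be a principal $G$-bundle over a closed stably almost complex manifold. If $\dim P$ is even, then $P$ has a stable generalized complex structure.
\end{corollary}
\begin{proof}
Let $T$ be a maximal torus. As a representation of $T$, the Lie algebra of $G$ is the sum of $\mathfrak t$ and a complex representation. So, equivariantly for $T$, the bundle $TP$ is the sum of a complex bundle and the pullback of $TB\oplus\mathfrak t$. The bundle $TB\oplus\mathfrak t$ is stably complex, and its rank is even and larger than $\dim B$. It is therefore complex. Apply Theorem~\ref{th:main} to any circle in $T$.
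\end{proof}

\begin{example}[Circle bundles]
Let $Y$ be a closed almost contact manifold and let $e\in H^2(Y;\zz)$. The circle bundle over $Y$ with Euler class $e$ has an invariant stable structure. If $Y$ is simply connected and $e$ generates $H^2(Y;\zz)\cong\zz$, the total space is two-connected.
\end{example}

\begin{example}[Mapping tori]
Let $\phi$ be a diffeomorphism of finite order of a closed manifold, preserving an almost contact structure. The suspension flow is a circle action without fixed points, and it preserves an almost complex structure. So the mapping torus of $\phi$ has a stable structure.
\end{example}

\begin{example}[Dimension four]
Let the circle act effectively and without fixed points on a closed oriented four-manifold $M$. The singular set of the orbit space is a link. A nowhere zero vector field near this link, tangent to it, extends without zeros over the orbit space, because the link exterior has Euler characteristic zero. Together with $X$ and an invariant metric, such a field determines an invariant almost complex structure. Hence $M$ has an invariant stable structure, and its divisor is smooth because $n-1=1$.
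\end{example}

\subsection{Main class of examples}
By choosing the orbit space and the Euler class together, we obtain manifolds whose low-dimensional topology shows no trace of the action.

\begin{theorem}\label{th:examples}
Let $n\geq3$, let $K$ be a connected finite complex and let $\nu$ be a complex vector bundle over $K$. There is a closed stable generalized complex manifold $M^{2n}$ with an $(n-1)$-connected map $f\colon M\to K$ such that $TM$ is stably isomorphic to $f^*\nu$.
\end{theorem}
\begin{proof}
Let $K'$ be the $(n-1)$-skeleton of $K\times\cc P^\infty$. By the classification of stable thickenings \cite{Wall66}, there is a compact $2n$-manifold $W\simeq K'$, built from handles of index at most $n-1$, whose tangent bundle is stably isomorphic to the pullback of $\nu$. Since $K'$ has dimension at most $n-1$, the bundle $TW$ is complex.

Put $Y=\partial W$. The manifold $W$ is obtained from a collar on $Y$ by attaching handles of index at least $n+1$. So the composition $Y\to W\to K\times\cc P^\infty$ is $(n-1)$-connected.

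Let $\pi\colon M\to Y$ be the pullback of the circle bundle $K\times S^\infty\to K\times\cc P^\infty$. The induced map $f\colon M\to K\times S^\infty\simeq K$ has the same homotopy fibre as $Y\to K\times\cc P^\infty$, so it is $(n-1)$-connected. A connection gives an equivariant isomorphism
\[
TM\cong\pi^*(TY\oplus\rr)=\pi^*(TW|_Y).
\]
Thus $TM$ is stably isomorphic to $f^*\nu$, and $M$ has an invariant almost complex structure. Theorem~\ref{th:main} applies.
\end{proof}

\begin{remark}[Comparison with symplectic manifolds]
The map $f$ induces isomorphisms on homotopy and cohomology groups in degrees at most $n-2$. So if $n\geq4$ and $H^2(K;\rr)=0$, then $M$ is not symplectic. If $K$ is simply connected, then so is $M$, and the circle bundle in the proof cannot be replaced by a product with $S^1$.
\end{remark}

\begin{remark}[Euler characteristic]
Every manifold covered by Theorem~\ref{th:main} has vanishing Euler characteristic. In dimension four, the stable structures of \cite{CKW} pick up Euler characteristic from corners and Lefschetz singularities. Our divisors have no zero-dimensional strata. To treat circle actions with isolated fixed points, one would have to combine the present construction with corners of that kind.
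\end{remark}

\end{document}
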